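\documentclass[11pt]{article}
\usepackage{amsfonts,amssymb,amsmath,latexsym}

\newtheorem{theo}{Theorem}[section]
\newtheorem{lemma}[theo]{Lemma}

\title{Counting carries by pairing the digits}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Alon proved that in an odd prime base $p$, whatever digits are used,
the sum of two independent random digits produces a carry with
probability at least $\frac{p^2-1}{4p^2}$. His proof rests on
Pollard's theorem. We give a shorter, self-contained proof: order the
digits by the number of carries they cause, and pair the two ends of
the list. The argument does not use primality. It gives the sharp bound
$\lfloor b^2/4\rfloor/b^2$ in every base $b$, as conjectured for odd
$b$ by Diaconis, Shao and Soundararajan.
\vspace{0.1cm}

\noindent
AMS Subject Classification: 11P99, 11B75
\vspace{0.1cm}

\noindent
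Keywords: carry, balanced digits, sumset
\end{abstract}

\section{The problem and the result}

Any complete set of residues modulo $b$ can serve as the digits in base
$b$, and a carry occurs when the sum of two digits is not a digit. The
\emph{balanced} digits are the integers in $(-b/2,b/2]$. A balanced
digit $a$ produces a carry with exactly $|a|$ of the digits, so
$\lfloor b^2/4\rfloor$ of the $b^2$ ordered pairs carry. Diaconis,
Shao and Soundararajan conjectured that for odd $b$ no other choice
does better, even when the addition is performed modulo $b^2$ (see
\cite{Al}). For primes this is known.

\begin{theo}[Alon \cite{Al}]
\label{t11}
If $p$ is an odd prime, then for every set of digits in base $p$, two
independent uniformly chosen digits produce a carry with probability at
least $\frac{p^2-1}{4p^2}$.
\end{theo}

Theorem \ref{t11} was obtained independently in \cite{DSS}, following
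an argument of Lev \cite{Le}. Both proofs rely on Pollard's theorem
\cite{Po} on sums with many representations. Its hypothesis, that
differences of distinct digits are units, fails in composite bases.
Monopoli \cite{Mo} extended the sharp bound to prime powers by a much
longer argument, and for general $b$ proved a bound that tends to $1/4$
as $b$ grows. Here we prove the following.

\begin{theo}
\label{t12}
For every $b\geq 2$ and every set of digits in base $b$, two
independent uniformly chosen digits produce a carry with probability at
least $\lfloor b^2/4\rfloor/b^2$.
\end{theo}

Theorem \ref{t11} is the case $b=p$. I know of no earlier proof for
general $b$.

The proof quotes no outside result. Pollard's induction keeps track of
the number of representations of each sum, and recurses on two pairs of
sets with a varying threshold. We never count representations, and need
only find two congruent elements in an ordinary sumset. A triangle
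inequality then shows that the digits can be grouped in pairs, each
responsible for at least $b/2$ carries.

The two ingredients are classical. The triangle inequality (\ref{e1})
goes back to Erd\H{o}s and Heilbronn \cite{EH} and Olson \cite{Ol}, who
applied it to subset sums (see \cite{Le2} for an account). It also
appears in \cite[Section 5]{DSS}. Lemma \ref{l31} is a variant of the
Cauchy--Davenport--Chowla theorem, and we prove it by the usual Dyson
transform (see \cite[Chapter 2]{Na}). The new step is the pairing,
which draws the sharp bound from these two facts alone.

Section 2 fixes the setting. Section 3 contains the entire proof for
odd $b$, and hence that of Theorem \ref{t11}. Section 4 adds the few
lines needed for even $b$ and some remarks.

\section{Digits and carries}

As in \cite{Al}, we work in the group $Z_{b^2}$ of integers modulo
$b^2$. Call two of its elements \emph{congruent} if they are equal
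modulo $b$. A \emph{digit set} is a set $A\subset Z_{b^2}$ of $b$
pairwise incongruent elements, and a pair $(a,a')\in A\times A$
\emph{carries} if $a+a'\notin A$. Theorem \ref{t12} is thus the
following statement.

\begin{theo}
\label{t21}
For every digit set $A\subset Z_{b^2}$, at least
$\lfloor b^2/4\rfloor$ ordered pairs carry.
\end{theo}

This also covers digits that are added as integers, since a pair that
carries modulo $b^2$ carries in the integers too.

\section{Odd bases}

We write $X+Y=\{x+y: x\in X,\ y\in Y\}$. The lemma below holds for
every $b\geq 2$.

\begin{lemma}
\label{l31}
If $X,Y\subset Z_{b^2}$ are nonempty and $|X|+|Y|\geq b+2$, then $X+Y$
contains two distinct congruent elements.
\end{lemma}

\noindent
{\bf Proof:}\,
Take a counterexample with $|Y|$ minimal. The elements of $X$ are
pairwise incongruent, so $|X|\leq b$ and $Y$ has two distinct elements
$y$ and $y+d$. Some multiple of $d$ is nonzero and congruent to $0$,
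namely $bd$ if $bd\neq 0$, and $d$ otherwise. Hence $X$ is not closed
under adding $d$, and there is an $x\in X$ with $x+d\notin X$.
Translate $Y$ so that $y=x$. Now $X\cap Y$ contains $x$ but not $x+d$,
so $0<|X\cap Y|<|Y|$. The sets $X\cup Y$ and $X\cap Y$ have total size
$|X|+|Y|$, and their sumset lies in $X+Y$. They form a smaller
counterexample, a contradiction. $\Box$
\vspace{0.3cm}

\noindent
{\bf Proof of Theorem \ref{t21} for odd $b$:}\,
For $g\in Z_{b^2}$ let $f(g)$ be the number of $a\in A$ with
$a+g\notin A$. The number of pairs that carry is $\sum_{a\in A}f(a)$.
If $a\in A$ and $a+g+h\notin A$, then the path $a,\ a+g,\ a+g+h$ leaves
$A$ at its first or its second step. Therefore
\begin{equation}
\label{e1}
f(g+h)\leq f(g)+f(h).
\end{equation}
If $u$ and $v$ are distinct and congruent, then for each $a\in A$ at
most one of $a+u$ and $a+v$ is a digit. Therefore
\begin{equation}
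\label{e2}
f(u)+f(v)\geq b.
\end{equation}

List the digits as $a_0,\ldots,a_{b-1}$ with
$f(a_0)\leq\cdots\leq f(a_{b-1})$. For $1\leq i\leq b-1$, apply Lemma
\ref{l31} to $X=\{a_0,\ldots,a_i\}$ and $Y=\{a_0,\ldots,a_{b-i}\}$. It
gives $x,x'\in X$ and $y,y'\in Y$ such that $x+y$ and $x'+y'$ are
distinct and congruent. By (\ref{e2}) and (\ref{e1}),
\begin{equation}
\label{e3}
b\leq f(x)+f(x')+f(y)+f(y')\leq 2\bigl(f(a_i)+f(a_{b-i})\bigr).
\end{equation}
As $b$ is odd, $f(a_i)+f(a_{b-i})\geq (b+1)/2$. Summing over
$i=1,\ldots,(b-1)/2$ gives
$$
\sum_{a\in A}f(a)\geq\frac{b-1}{2}\cdot\frac{b+1}{2}=\frac{b^2-1}{4}.
\qquad\Box
$$

\section{Even bases}

{\bf Proof of Theorem \ref{t21} for even $b$:}\,
The derivation of (\ref{e3}) did not use the parity of $b$. In it
$x\neq x'$, since otherwise $y$ and $y'$ would be distinct congruent
digits. Likewise $y\neq y'$. The first inequality in (\ref{e3})
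therefore gives
$$
b\leq\bigl(f(a_{i-1})+f(a_i)\bigr)+\bigl(f(a_{b-i-1})+f(a_{b-i})\bigr).
$$
Add these $b/2$ inequalities for $i=1,3,\ldots,b-1$. Every digit
appears twice on the right, so $b^2/2\leq 2\sum_{a\in A}f(a)$. $\Box$
\vspace{0.3cm}

\noindent
{\bf Remarks:}

\begin{itemize}
\item
For primes, \cite{Al} and \cite{DSS} also allow different digit sets
$A,B$ for the two summands and $C$ for the sum. The proof above allows
this in every base. The distance $\rho(U,V)=|U\setminus V|$ is a
translation invariant metric on the $b$-element subsets of $Z_{b^2}$.
Put $f(g)=\rho(B+g,C)$, so that the number of carries is again
$\sum_{a\in A}f(a)$. In the sequence
$$
B+x+y,\quad C+y,\quad B+x'+y,\quad C+x',\quad B+x'+y'
$$
the consecutive distances are $f(x),f(x'),f(y),f(y')$. If $x+y$ and
$x'+y'$ are distinct and congruent, then the first and last sets are
disjoint, and so are at distance $b$. This yields (\ref{e3}), and the
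rest is unchanged.
\item
The modulus $b^2$ was used only to ensure that every nonzero element
has a nonzero multiple congruent to $0$. This holds in $Z_q$ whenever
$b$ divides $q$ and every prime factor of $q$ divides $q/b$, since the
subgroup $bZ_q$ then contains all elements of prime order. Hence the
bound $\lfloor b^2/4\rfloor$ holds for all the moduli considered in
\cite{Mo}.
\item
Section 4 of \cite{Al} extends Theorem \ref{t11} to three or more
summands, using the general form of Pollard's theorem. That extension
is not reproved here.
\end{itemize}

\end{document}
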